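\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title[Exact sequences of Frobenius tensor categories]{An elementary approach to exact sequences of Frobenius tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\eval}{\mathrm{ev}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\unitobj}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rdual}[1]{{}^{\vee}\!#1}

\begin{document}

\begin{abstract}
  Shibata and Shimizu proved that the middle term of an exact sequence of tensor categories is Frobenius if and only if the two outer terms are, provided that the second functor has an exact ind-adjoint.
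  We give a short proof based on one pushout and a minimal length argument.
  It does not use the hypothesis on the ind-adjoint, and we show that this hypothesis always holds.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra is {\em co-Frobenius} if it carries a non-zero invariant functional, the algebraic counterpart of a Haar integral.
This property can be read off from the comodules: it holds exactly when injective hulls of finite-dimensional comodules are again finite-dimensional.
The latter condition makes sense in any tensor category, and it defines the {\em Frobenius tensor categories} of Andruskiewitsch, Cuadra and Etingof \cite{ACE15}.

Andruskiewitsch and Cuadra \cite[Theorem 2.10]{AC13} proved that a faithfully coflat extension of two Hopf algebras is co-Frobenius if and only if both of them are.
Brugui\`eres and Natale \cite{BN11} carried the notion of an extension over to tensor categories, and Natale \cite[Question 6.12]{Nat21} raised the corresponding question there.
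Shibata and Shimizu \cite[Theorem 1.2]{SS23b} answered it by proving the following theorem under the assumption that an ind-adjoint of $F$ is exact.
The purpose of this paper is to give an elementary proof, which does not need that assumption.

\begin{theorem}[= Theorem~\ref{thm:main}]
  \label{thm:intro-1}
  In an exact sequence $\cC' \xrightarrow{\ \iota \ } \cC \xrightarrow{\ F \ } \cD$ of tensor categories over a field, $\cC$ is Frobenius if and only if $\cC'$ and $\cD$ are Frobenius.
\end{theorem}

The proofs in \cite{AC13} and \cite{SS23b} both rest on the following criterion: the Frobenius property holds as soon as some injective ind-object has a non-zero quotient of finite length.
For Hopf algebras it comes from the theory of integrals \cite[Theorem 2.3]{AC13}.
For tensor categories \cite[Lemma 4.4]{SS23b} it is obtained by realizing the category as comodules over a coalgebra, and then using the theory of Nakayama functors \cite{SS23a} and Iovanov's characterization of quasi-co-Frobenius coalgebras \cite{Iov14}.
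We know of no other earlier proof for tensor categories.

Our proof avoids this criterion, and it involves neither coalgebras nor ind-objects.
Call a non-zero morphism $x: \unitobj \to X$ a {\em point}, and write $x \preceq y$ if $y$ factors through $x$.
A tensor category is Frobenius if and only if it has a greatest point (Lemma~\ref{lem:criterion}).
Suppose that $e$ and $d$ are greatest points of $\cC'$ and $\cD$.
We construct a point $y$ of $\cC$ with $d \preceq F(y)$, and we check that $e \otimes y$ is a greatest point of $\cC$.
One may compare this with integrating over a group by integrating first over a normal subgroup and then over the quotient.

All three steps use the same pushout, which lets us `divide' one morphism by another (Lemma~\ref{lem:division}).
This pushout is a variant of the familiar reduction of an arbitrary extension to one involving the unit object, as in Deligne \cite[Section 7]{Del90}.
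The minimal length argument in Lemma~\ref{lem:criterion} is also classical: it is the usual construction of minimal morphisms \cite[Section I.2]{ARS95}.

The same lemmas explain why the assumption of \cite{SS23b} can be omitted:

\begin{theorem}[= Theorem~\ref{thm:adjoint}]
  \label{thm:intro-2}
  In every exact sequence $\cC' \to \cC \xrightarrow{\ F \ } \cD$ of tensor categories, an ind-adjoint of $F$ is exact.
\end{theorem}

Exact sequences in which $F$ has an exact adjoint are called {\em perfect} in \cite{BN14}.
It was already known that exact sequences of finite tensor categories are perfect \cite[Section 3]{Nat18}.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} contains our conventions and the division of morphisms.
In Section~\ref{sec:points}, we express the Frobenius property in terms of points.
Theorem~\ref{thm:intro-1} is proved in Section~\ref{sec:exact}.
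Theorem~\ref{thm:intro-2}, on which nothing else depends, is proved in Section~\ref{sec:application}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

Fix an arbitrary field $\Bbbk$.
By a {\em tensor category} we mean an essentially small $\Bbbk$-linear abelian rigid monoidal category in which objects have finite length, Hom spaces are finite-dimensional, $\otimes$ is bilinear, and the unit $\unitobj$ is simple with endomorphism algebra $\Bbbk$.
A {\em tensor functor} is an exact linear strong monoidal functor.
We suppress the structure isomorphisms of monoidal categories and functors from the notation.

We write $X^{\vee}$ and $\rdual{X}$ for the left and the right dual of $X$, as in \cite{SS23b}.
The functors $(-)^{\vee}$ and $\rdual{(-)}$ are mutually quasi-inverse anti-equivalences, and tensor functors commute with them.
The evaluation $\eval'_Y : Y \otimes \rdual{Y} \to \unitobj$ gives a bijection
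\begin{equation}
  \label{eq:sharp}
  \Hom(X, Z \otimes Y) \to \Hom(X \otimes \rdual{Y}, Z),
  \quad h \mapsto h^{\sharp} = (\id_Z \otimes \eval'_Y)(h \otimes \id),
\end{equation}
natural in $X$ and $Z$, and $\otimes$ is exact in each variable.
These are formal consequences of rigidity \cite[Sections 2.10 and 4.2]{EGNO15}.

A tensor functor $F$ is faithful.
Indeed, if $X \ne 0$, then $\unitobj$ embeds in $X \otimes X^{\vee}$, so $F(X) \ne 0$; now apply this to the image of a non-zero morphism.

\subsection{Division of morphisms}

For morphisms $f$ and $g$ with the same source, we write
\begin{equation*}
  f \preceq g \quad \text{if $g = h f$ for some morphism $h$.}
\end{equation*}
This is a preorder.
It is preserved by functors and by precomposition with a fixed morphism.

\begin{definition}
  A {\em point} of a tensor category is a non-zero morphism with source $\unitobj$.
  A point $u$ is {\em greatest} if $x \preceq u$ for all points $x$.
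\end{definition}

Since $\unitobj$ is simple, the points are the monomorphisms with source $\unitobj$.
Hence a tensor product of points is a point, and tensor functors send points to points.

Given morphisms $f: V \to X$ and $g: V \to Y = \unitobj \otimes Y$ in a tensor category $\cC$, we define a morphism $f/g$ by choosing a pushout square
\begin{equation}
  \label{eq:pushout}
  \begin{tikzcd}[column sep=large]
    V \otimes \rdual{Y} \arrow[r, "f \otimes \id"] \arrow[d, "g^{\sharp}"']
    & X \otimes \rdual{Y} \arrow[d] \\
    \unitobj \arrow[r, "f/g"] & W.
  \end{tikzcd}
\end{equation}

\begin{lemma}
  \label{lem:division}
  The morphism $f/g$ has the following properties:
  \begin{enumerate}
  \item[(a)] For every $z: \unitobj \to Z$, we have $f/g \preceq z$ if and only if $f \preceq z \otimes g$.
  \item[(b)] If $f$ is monic, then $f/g$ is a point.
  \item[(c)] If $F: \cC \to \cD$ is a tensor functor and $F(f) \preceq F(g)$, then $F(f/g) \preceq \id_{\unitobj}$.
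  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By the universal property of the pushout and the bijection \eqref{eq:sharp}, we have $f/g \preceq z$ if and only if $h^{\sharp}(f \otimes \id) = z g^{\sharp}$ for some $h: X \to Z \otimes Y$.
  By naturality, this equation reads $(hf)^{\sharp} = (z \otimes g)^{\sharp}$, that is, $hf = z \otimes g$.

  (b) The morphism $f \otimes \id$ is monic, and pushouts in an abelian category preserve monomorphisms.

  (c) Since $F$ preserves duals and pushouts, it sends \eqref{eq:pushout} to a square defining $F(f)/F(g)$.
  Apply (a) to that square, with $z = \id_{\unitobj}$.
\end{proof}

\section{Frobenius property and greatest points}
\label{sec:points}

Recall that an {\em injective hull} of $V$ is a monomorphism $j: V \to E$ into an injective object which is essential: a morphism $f$ is monic whenever $fj$ is.

\begin{definition}[\cite{ACE15}, {\cite[Definition 3.1]{SS23b}}]
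  A tensor category $\cC$ is {\em Frobenius} if each of its objects has an injective hull in $\cC$.
\end{definition}

\begin{lemma}
  \label{lem:criterion}
  A tensor category is Frobenius if and only if it has a greatest point.
\end{lemma}
\begin{proof}
  An injective hull of $\unitobj$ is a greatest point, since it extends along every monomorphism with source $\unitobj$.

  Conversely, let $u$ be a greatest point, and let $V$ be an object.
  For every monomorphism $m$ with source $V$, the morphism $m/\id_V$ is a point by Lemma~\ref{lem:division}(b).
  Thus $m/\id_V \preceq u$, and $m \preceq u \otimes \id_V$ by Lemma~\ref{lem:division}(a).
  So the monomorphisms with source $V$ have a greatest member, namely $u \otimes \id_V$.
  Among the greatest members, choose $j: V \to E$ with $E$ of minimal length.

  We claim that every $f: E \to X$ such that $fj$ is monic has a left inverse.
  Since $fj \preceq j$, there is $h: X \to E$ with $hfj = j$.
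  Let $p: E \to E'$ be the epimorphism onto the image of $hf$.
  Then $pj$ is monic and $j \preceq pj$, so $pj$ is also a greatest member.
  By minimality, $E'$ has the same length as $E$.
  Hence $hf$ is invertible, which proves the claim.

  The claim shows that $j$ is essential.
  It also shows that every monomorphism with source $E$ splits, so that $E$ is injective.
\end{proof}

\section{Exact sequences and the Frobenius property}
\label{sec:exact}

\subsection{Exact sequences of tensor categories}

An object is {\em trivial} if it is isomorphic to $\unitobj^{\oplus n}$ for some $n \ge 0$.
Trivial objects are semisimple, and their quotients are trivial.
Thus every object $D$ has a largest trivial subobject $D_{\triv}$, which contains the image of every morphism from a trivial object to $D$.

\begin{definition}[\cite{BN11}]
  A sequence $\cC' \xrightarrow{\ \iota \ } \cC \xrightarrow{\ F \ } \cD$ of tensor functors between tensor categories is {\em exact} if it has the following three properties:
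  \begin{enumerate}
  \item $\iota$ is an equivalence onto the full subcategory $\Ker(F)$ of those $X \in \cC$ for which $F(X)$ is trivial.
  \item $F$ is {\em dominant}: each object of $\cD$ embeds in $F(X)$ for some $X \in \cC$.
  \item $F$ is {\em normal}: each $X \in \cC$ has a subobject $X_0$ with $F(X_0) = F(X)_{\triv}$.
  \end{enumerate}
\end{definition}

From now on, we fix such a sequence and identify $\cC'$ with $\Ker(F)$.
As this subcategory is full, the relation $\preceq$ between points of $\cC'$ is the same in $\cC'$ as in $\cC$.
For $X \in \cC$, let $m_X: X_0 \to X$ be the inclusion given by normality.
Then $X_0 \in \cC'$, and
\begin{equation}
  \label{eq:normal}
  \text{every morphism from a trivial object to $F(X)$ factors through $F(m_X)$.}
\end{equation}
The next lemma compares the points of the three categories.

\begin{lemma}
  \label{lem:compare}
  The following hold:
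  \begin{enumerate}
  \item[(a)] For every point $d$ of $\cD$, there is a point $y$ of $\cC$ with $d \preceq F(y)$.
  \item[(b)] For every point $x$ of $\cC$ with $F(x) \preceq \id_{\unitobj}$, there is a point $w$ of $\cC'$ with $x \preceq w$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) By dominance, there is a monomorphism $k$ from the target of $d$ to some $F(X)$.
  By \eqref{eq:normal}, we have $kd = F(m_X) v$ for a point $v: \unitobj \to F(X_0)$.
  Since $F(X_0)$ is semisimple, $v$ has a left inverse $r$.
  Put $y = m_X/\id_{X_0}$.
  By Lemma~\ref{lem:division}(b) and (a), $y$ is a point and $m_X \preceq y \otimes \id_{X_0}$.
  Therefore
  \begin{equation*}
    d \preceq F(m_X) v \preceq (F(y) \otimes \id_{F(X_0)}) v = F(y) \otimes v \preceq F(y),
  \end{equation*}
  where the last step is given by composing with $\id \otimes r$.

  (b) Let $X$ be the target of $x$, and choose $r: F(X) \to \unitobj$ with $r F(x) = \id_{\unitobj}$.
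  By \eqref{eq:normal}, the dual $r^{\vee}: \unitobj \to F(X^{\vee})$ factors through $F(m)$ for some $m: V \to X^{\vee}$ with $V \in \cC'$.
  Taking right duals, we see that $r$ factors through $F(q)$, where $q = \rdual{m}: X \to \rdual{V}$.
  Since $r F(x) \ne 0$, we have $qx \ne 0$.
  As $\rdual{V} \in \cC'$, we can take $w = qx$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{thm:main}
  For an exact sequence $\cC' \xrightarrow{\ \iota \ } \cC \xrightarrow{\ F \ } \cD$ of tensor categories, the following conditions are equivalent:
  \begin{enumerate}
  \item The tensor category $\cC$ is Frobenius.
  \item The tensor categories $\cC'$ and $\cD$ are Frobenius.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:criterion}, we may read `is Frobenius' as `has a greatest point'.

  \medskip
  \underline{(1) $\Rightarrow$ (2)}.
  Let $u: \unitobj \to E$ be a greatest point of $\cC$.
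  For every point $d$ of $\cD$, Lemma~\ref{lem:compare}(a) gives a point $y$ of $\cC$ with $d \preceq F(y) \preceq F(u)$.
  So $F(u)$ is a greatest point of $\cD$.

  Next, every morphism $h: V \to E$ with $V \in \cC'$ factors through $E_0$.
  Indeed, the faithful functor $F$ kills the composite $V \to E \to E/E_0$, by \eqref{eq:normal}.
  In particular, $u = m_E u_0$ for a point $u_0$ of $\cC'$.
  If $w$ is any point of $\cC'$, then $u = hw$ for some $h$, and we can write $h = m_E h_0$.
  Cancelling the monomorphism $m_E$ gives $u_0 = h_0 w$.
  So $u_0$ is a greatest point of $\cC'$.

  \medskip
  \underline{(2) $\Rightarrow$ (1)}.
  Let $e$ and $d$ be greatest points of $\cC'$ and $\cD$, respectively.
  By Lemma~\ref{lem:compare}(a), we can fix a point $y$ of $\cC$ with $d \preceq F(y)$.

  Let $x$ be any point of $\cC$.
  Then $F(x) \preceq d \preceq F(y)$.
  By Lemma~\ref{lem:division}(b) and (c), $x/y$ is a point with $F(x/y) \preceq \id_{\unitobj}$.
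  Lemma~\ref{lem:compare}(b) now gives a point $w$ of $\cC'$ with $x/y \preceq w \preceq e$.
  By Lemma~\ref{lem:division}(a), we conclude that $x \preceq e \otimes y$.
  So $e \otimes y$ is a greatest point of $\cC$.
\end{proof}

\section{Application to the ind-adjoint}
\label{sec:application}

The ind-completion $\Ind(\cC)$ is a Grothendieck category whose objects of finite length are those of $\cC$, and in which every object is the directed union of its subobjects of finite length.
(It is a category of comodules over a coalgebra \cite{Tak77}.)
The functor $F$ extends to a functor $\Ind(\cC) \to \Ind(\cD)$, and an {\em ind-adjoint} of $F$ is a right adjoint of this extension.

\begin{theorem}
  \label{thm:adjoint}
  For an exact sequence $\cC' \to \cC \xrightarrow{\ F \ } \cD$ of tensor categories, an ind-adjoint $G$ of $F$ is exact.
\end{theorem}
\begin{proof}
  Let $X \in \cC$, and let $k: F(X) \to D$ be a monomorphism in $\cD$.
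  By Lemmas~\ref{lem:division}(b) and~\ref{lem:compare}(a), we have $k/\id_{F(X)} \preceq F(y)$ for a point $y$ of $\cC$.
  Hence $k \preceq F(y \otimes \id_X)$ by Lemma~\ref{lem:division}(a), and $y \otimes \id_X$ is monic.
  By duality, we obtain the following statement:
  \begin{itemize}
  \item[($*$)] For every $X \in \cC$ and every epimorphism $p: D \to F(X)$ in $\cD$, there is an epimorphism $q: X' \to X$ in $\cC$ such that $F(q)$ factors through $p$.
  \end{itemize}

  Being a right adjoint, $G$ is left exact, so it remains to show that $G(\pi)$ is epic for every epimorphism $\pi: M \to N$ in $\Ind(\cD)$.
  Let $X \subset G(N)$ be a subobject of finite length, and let $a: F(X) \to N$ correspond to the inclusion under the adjunction.
  The projection $M \times_N F(X) \to F(X)$ is epic.
  As $F(X)$ has finite length, it restricts to an epimorphism $p: D \to F(X)$ on some subobject $D$ of finite length, and $ap$ factors through $\pi$.
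  Choose $q$ as in ($*$).
  Then $a F(q)$ factors through $\pi$, so by adjunction the composite $X' \xrightarrow{\ q \ } X \subset G(N)$ factors through $G(\pi)$.
  Since $q$ is epic, the image of $G(\pi)$ contains $X$.
  The union of all such $X$ is $G(N)$, and hence $G(\pi)$ is epic.
\end{proof}

\end{document}
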